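\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}

\newcommand{\size}[1]{\mathrm{size}(#1)}
\newcommand{\Gal}[1]{\mathrm{Gal}(#1)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{A Simple Polynomial Time Nilpotence Test for Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Arvind and Kurur that
  nilpotence of the Galois group of $f(X)\in\Q[X]$ can be decided
  deterministically in time polynomial in $\size{f}$. The test repeats
  one operation: it replaces a number field by the fixed field of an
  automorphism of prime order. Apart from textbook algebra, the proof
  uses only polynomial-time factoring over number fields. When the
  group is nilpotent, the same computation yields polynomials whose
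  Galois groups are its Sylow subgroups.
\end{abstract}

\section{Introduction}

The splitting field of a polynomial $f(X)\in\Q[X]$ can have degree
exponential in $\deg f$. An efficient algorithm for a question about
the Galois group $\Gal{f}$ therefore has to work in smaller fields.
Landau and Miller~\cite{LM85} showed that solvability can be decided
in this way, and Landau~\cite{La84} gave a polynomial-time test for
whether the group of an irreducible polynomial is a $p$-group. For
background see Lenstra~\cite{Le92}.

Fernandez-Ferreiros and Gomez-Molleda~\cite{FG04} decide nilpotence by
computing central elements of $\Gal{f}$. The first nilpotence test
proved to run in polynomial time is due to Arvind and
Kurur~\cite{AK06}. The journal version~\cite{AK12} of their paper also
computes, for nilpotent $\Gal{f}$, polynomials whose Galois groups are
the Sylow subgroups of $\Gal{f}$.

\subsection{The results of this article}

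We reprove the Arvind--Kurur theorem with the following test. Let $f$
be irreducible of degree $n$, with a root $\alpha$. For each prime
$p\mid n$, write $n=q_1\cdots q_r$ as a product of primes \emph{with
  the copies of $p$ last}. Start from $\Q(\alpha)$ and, for
$i=1,\ldots,r$, replace the current field by the fixed field of any
one of its automorphisms of order $q_i$. Then $\Gal{f}$ is nilpotent
if and only if all the required automorphisms exist.

The idea of descending greedily from $\Q(\alpha)$ through Galois steps
of prime degree, once for each $p$, comes from~\cite{AK06}. Our
contribution is the order of the steps. In~\cite{AK06} the steps of
degree $p$ are taken at the top. This leaves a field of degree prime
to $p$, and one must still check that its \emph{normal closure} has
degree prime to $p$. For this, and to list the primes dividing
$\#\Gal{f}$, that proof calls on the Landau--Miller algorithm, which
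rests on the P\'alfy--Wolf bound for primitive solvable
groups~\cite{Pa82,Wo82}. It also needs a structure theory for blocks
of imprimitivity and an algorithm that finds all maximal subfields.

With the steps of degree $p$ at the bottom, they form a tower over
$\Q$. The normal closure of such a tower automatically has $p$-power
degree, so nothing is left to check, and all the ingredients just
listed become unnecessary. What remains is two elementary lemmas on
groups and one estimate on the size of generators.

The Sylow polynomials of~\cite{AK12} come out as a byproduct
(Section~\ref{sec-sylow}). Our comparison of proofs refers
to~\cite{AK06}; from~\cite{AK12} we quote only the results stated in
its abstract. The test for the class $\Gamma_d$ in~\cite{AK06} is a
separate result, which we neither use nor reprove.

\subsection{Galois theory overview}

We regard all number fields as subfields of $\C$, and use the
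following facts (see~\cite[Chapter VI]{Lang}). Let $L/\Q$ be a finite
Galois extension with group $G$. The map $E\mapsto\Gal{L/E}$ is an
inclusion-reversing bijection from subfields of $L$ to subgroups of
$G$, and it turns degrees into indices. For $F\subseteq E\subseteq L$,
the extension $E/F$ is Galois exactly when $\Gal{L/E}$ is normal in
$\Gal{L/F}$. A normal subgroup of $G$ that fixes an element of $L$
fixes all its conjugates.

If $\sigma$ is an automorphism of order $q$ of a number field $E$,
then $E$ is Galois of degree $q$ over the fixed field $E^\sigma$. Here
$E$ need not be Galois over $\Q$.

\subsection{Presenting algebraic numbers and number fields}

A polynomial is given by the full list of its coefficients, in binary,
and $\size{f}$ is the length of this list in bits. We present a number
field $E=\Q(\theta)$ of degree $d$ by the minimal polynomial
$\mu_\theta\in\Z[X]$ of an algebraic integer $\theta$ that generates
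it. Elements of $E$ are rational polynomials in $\theta$ of degree
less than $d$, and an automorphism $\sigma$ is given by
$\sigma(\theta)$. Field operations and minimal polynomials of elements
are computable in polynomial time by linear
algebra~\cite[Section 2.9]{Le92}.

To keep track of sizes, let $\theta_1,\ldots,\theta_d$ be the
conjugates of $\theta$ and put
\[
B(\theta)=\max\{1,|\theta_1|,\ldots,|\theta_d|\},\qquad
M(\theta)=B(\theta)^d .
\]
Expanding $\prod_j(X-\theta_j)$ shows that every coefficient of
$\mu_\theta$ has absolute value at most $2^dM(\theta)$.

\subsubsection*{Previous complexity results}

The one substantial result we use is due to Lenstra, Lenstra and
Lov\'asz~\cite{LLL82} over $\Q$, and to A.~K.~Lenstra~\cite{Le83} and
Landau~\cite{La85} in general. The test in~\cite{AK06} uses it too.

\begin{theorem}\label{thm-factor}
  Given a number field $E=\Q(\theta)$ and a nonzero $g\in E[X]$, the
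  irreducible factors of $g$ over $E$ can be found deterministically
  in time polynomial in $\size{\mu_\theta}$ and $\size{g}$.
\end{theorem}

\section{Preliminaries}

All groups are finite. A group is \emph{nilpotent} if it is the direct
product of its Sylow subgroups. Nilpotence passes to subgroups,
quotients and direct products. A maximal subgroup of a $p$-group is
normal and has index $p$. Both lemmas of this section are standard.

\begin{lemma}\label{lem-up}
  Let $G$ be nilpotent, let $H\leq G$, and let $q$ be a prime dividing
  $[G:H]$. Then $H$ is a normal subgroup of index $q$ in some
  $H'\leq G$.
\end{lemma}
\begin{proof}
  Write $G=Q\times R$, where $Q$ is the Sylow $q$-subgroup. Since $Q$
  and $R$ have coprime orders, $H=(H\cap Q)\times(H\cap R)$. Since $q$
  divides $[G:H]$, we have $H\cap Q\neq Q$. Choose $Q'\leq Q$ minimal
  among the subgroups properly containing $H\cap Q$. Then $H\cap Q$ is
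  maximal in the $q$-group $Q'$, hence normal of index $q$. Take
  $H'=Q'\times(H\cap R)$. \qed
\end{proof}

For a prime $p$, let $O^p(G)$ be the subgroup generated by the
elements of $G$ of order prime to $p$. It is normal in $G$. The
quotient $G/O^p(G)$ is a $p$-group, because for every $x\in G$ some
power $x^{p^k}$ has order prime to $p$.

\begin{lemma}\label{lem-down}
  Let $G=G_0\rhd G_1\rhd\cdots\rhd G_m$, where each $G_{i+1}$ is
  normal of index $p$ in $G_i$. Then $O^p(G)\leq G_m$.
\end{lemma}
\begin{proof}
  An element of $G_i$ of order prime to $p$ has trivial image in
  $G_i/G_{i+1}$, so it lies in $G_{i+1}$. By induction, $G_m$ contains
  every element of $G$ of order prime to $p$. \qed
\end{proof}

\section{Nilpotence testing for Galois groups}

We first express nilpotence in terms of the subfields of $\Q(\alpha)$.
Call a number field $F$ a \emph{$p$-tower} if there are fields
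$\Q=F_0\subset F_1\subset\cdots\subset F_m=F$ with each $F_{i+1}/F_i$
Galois of degree $p$. By the Galois correspondence,
Lemma~\ref{lem-down} says:
\begin{equation}\label{eq-tower}
  \text{if $L/\Q$ is Galois with group $G$, then $O^p(G)$ fixes every
    $p$-tower $F\subseteq L$ pointwise.}
\end{equation}

Let $n_p$ denote the largest power of $p$ dividing $n$. Condition (3)
below is a field version of the known decomposition of a transitive
nilpotent group into a product of transitive $p$-groups (see
e.g.~\cite[Proposition 5.2]{Kl20}).

\begin{theorem}\label{thm-char}
  Let $g\in\Q[X]$ be irreducible of degree $n$, let $\alpha$ be a root
  of $g$, and let $K=\Q(\alpha)$. These conditions are equivalent.
  \begin{enumerate}
  \item[(1)] $\Gal{g}$ is nilpotent.
  \item[(2)] For every subfield $E\subseteq K$ and every prime $q$
    dividing $[E:\Q]$, the field $E$ has an automorphism of order $q$.
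  \item[(3)] For every prime $p\mid n$, the field $K$ contains a
    $p$-tower $K_p$ of degree $n_p$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $L$ be the splitting field of $g$ and let $G=\Gal{L/\Q}$.

  (1) implies (2). The subgroup $H=\Gal{L/E}$ has index $[E:\Q]$ in
  $G$. Take $H'$ as in Lemma~\ref{lem-up}. Then $E$ is Galois of
  degree $q$ over the fixed field of $H'$, so it has an automorphism
  of order $q$.

  (2) implies (3). Write $n=q_1\cdots q_r$ with the $q_i$ prime and
  the copies of $p$ last. Put $E_0=K$ and $E_i=E_{i-1}^{\sigma_i}$,
  where $\sigma_i$ is any automorphism of $E_{i-1}$ of order $q_i$.
  One exists by (2), since $[E_{i-1}:\Q]=q_i\cdots q_r$. Each
  $E_{i-1}/E_i$ is Galois of degree $q_i$, and $E_r=\Q$. Hence the
  member of this chain of degree $n_p$ is a $p$-tower.

  (3) implies (1). The compositum of the fields $K_p$ lies in $K$ and
  has degree divisible by every $n_p$, so it equals $K$.
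  By~\eqref{eq-tower}, the normal subgroup $N=\bigcap_{p\mid n}O^p(G)$
  fixes every $K_p$ pointwise. It therefore fixes $\alpha$ and, being
  normal, all roots of $g$. So $N=1$, and $G$ embeds in the nilpotent
  group $\prod_{p\mid n}G/O^p(G)$. \qed
\end{proof}

\subsection{The nilpotence test}

Let $f\in\Q[X]$ be nonzero. The group $\Gal{f}$ maps onto $\Gal{g}$
for each irreducible factor $g$ of $f$, and it embeds in the product
of these groups. So it is nilpotent exactly when they all are. We find
the factors by Theorem~\ref{thm-factor} and clear their denominators.
If $g$ has degree $n$ and leading coefficient $a$, we replace it by
$a^{n-1}g(X/a)$, which is monic and integral and has the same
splitting field. All this takes polynomial time.

The test now attempts the descents used to show that (2) implies (3).
The next theorem performs one step, with a size bound that allows it
to be iterated.

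\begin{theorem}[Proof in Appendix]\label{thm-step}
  Let $\theta$ be an algebraic integer of degree $d$, let
  $E=\Q(\theta)$, and let $q$ be a prime dividing $d$. Given
  $\mu_\theta$ and $q$, a deterministic polynomial-time algorithm
  decides whether $E$ has an automorphism of order $q$. If so, it
  finds one, say $\sigma$, and outputs $\mu_\eta$ for an algebraic
  integer $\eta$ with
  \[
  \Q(\eta)=E^\sigma \qquad\text{and}\qquad M(\eta)\leq d^{2d}M(\theta).
  \]
\end{theorem}

\begin{algorithm}[H]
  \caption{Nilpotence test}\label{algo}
  \KwIn{A nonzero polynomial $f(X)\in\Q[X]$}
  \KwOut{Whether $\Gal{f}$ is nilpotent}
  \ForEach{irreducible factor $g$ of $f$, made monic and integral}{
    \ForEach{prime $p$ dividing $n=\deg g$}{
      Write $n=q_1\cdots q_r$ with the $q_i$ prime and the copies of
      $p$ last\;
      $E:=\Q(\alpha)$, where $\mu_\alpha=g$\;
      \For{$i=1,\ldots,r$}{
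        \eIf{$E$ has an automorphism $\sigma$ of order $q_i$}{
          $E:=E^\sigma$, computed by Theorem~\ref{thm-step}\;
        }{
          \Return{Reject}\;
        }
      }
    }
  }
  \Return{Accept}\;
\end{algorithm}

\begin{proposition}\label{prop-time}
  The running time of Algorithm~\ref{algo} is polynomial in
  $\size{f}$.
\end{proposition}
\begin{proof}
  Fix a factor $g$ of degree $n$ and let $A$ be the largest absolute
  value of its coefficients. As $n\leq\size{f}$, we can factor $n$ by
  trial division. There are at most $\log_2n$ descents, each of at
  most $\log_2n$ steps, so it suffices to bound the inputs to
  Theorem~\ref{thm-step}.

  Cauchy's bound on roots gives $M(\alpha)\leq(1+A)^n$. Each step at
  least halves the degree, so the degrees $d$ met in one descent sum
  to less than $2n$. Hence every generator $\theta$ that occurs
  satisfies
  \[
  M(\theta)\leq M(\alpha)\prod_d d^{2d}\leq(1+A)^n\,n^{4n}.
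  \]
  Thus $\mu_\theta$ has degree at most $n$ and integer coefficients of
  absolute value at most $(2n^4(1+A))^n$. Its size is polynomial in
  $\size{f}$. \qed
\end{proof}

Correctness follows from Theorem~\ref{thm-char}. If $\Gal{f}$ is
nilpotent, then condition (2) holds for every factor $g$, so the
algorithm never rejects, whichever automorphisms it picks. Conversely,
suppose it accepts. For every $g$ and every $p\mid n$, the descent has
then passed through a subfield of $\Q(\alpha)$ of degree $n_p$, and
from there to $\Q$ by Galois steps of degree $p$. So condition (3)
holds for every $g$, and $\Gal{f}$ is nilpotent. This proves the main
theorem.

\begin{theorem}[Arvind--Kurur]\label{thm-main}
  Given a nonzero $f\in\Q[X]$, one can decide deterministically, in
  time polynomial in $\size{f}$, whether $\Gal{f}$ is nilpotent.
\end{theorem}

\noindent{\bf Remark.}~~A single descent would not suffice. Suppose
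$\Q(\alpha)/\Q$ is Galois with group $S_3$. The descent with
$(q_1,q_2)=(3,2)$ reaches $\Q$. The descent with $(q_1,q_2)=(2,3)$
stops at a non-normal cubic field, and the test rejects.

\section{Computing polynomials for the Sylow subgroups}\label{sec-sylow}

An accepting run has already computed what is needed for the
additional result of~\cite{AK12}.

\begin{theorem}[Arvind--Kurur]
  Given a nonzero $f\in\Q[X]$ with nilpotent Galois group $G$, one can
  compute in deterministic polynomial time the primes $p$ dividing
  $\#G$ and, for each of them, a polynomial $f_p\in\Q[X]$ whose Galois
  group is isomorphic to the Sylow $p$-subgroup of $G$.
\end{theorem}
\begin{proof}
  Let $P$ be the set of primes dividing the degree of some irreducible
  factor of $f$. For each factor $g$ and each $p\mid\deg g$,
  Algorithm~\ref{algo} computes a polynomial presenting a $p$-tower
  $K_p$ as in Theorem~\ref{thm-char}(3). For $p\in P$, let $f_p$ be
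  the product of these polynomials over all such $g$.

  The normal subgroup $O^p(G)$ fixes all roots of $f_p$,
  by~\eqref{eq-tower}. So $\Gal{f_p}$ is a quotient of $G/O^p(G)$ and
  hence a $p$-group. It is nontrivial because $K_p\neq\Q$. The
  compositum of the splitting fields of the $f_p$ is normal and
  contains a root of every $g$, so it is the splitting field of $f$.
  Thus $G$ embeds in $\prod_{p\in P}\Gal{f_p}$. The orders of the
  factors are pairwise coprime and each divides $\#G$, so the
  embedding is an isomorphism. \qed
\end{proof}

\appendix

\section{Appendix: Proof of Theorem~\ref{thm-step}}

We generate the fixed field by the relative norm of $t-\theta$ for a
small integer $t$. This is a familiar device in subfield computations
(cf.~\cite{KP97}).

\paragraph{Finding $\sigma$.}
Factor $\mu_\theta$ over $E$ by Theorem~\ref{thm-factor}. Its roots in
$E$ are exactly the images of $\theta$ under the automorphisms of $E$,
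so we obtain a list of all the automorphisms, at most $d$ in number.
Compute the order of each by repeated composition. Every power is
again on the list, so sizes do not grow. If no automorphism has order
$q$, report this. Otherwise let $\sigma$ be the first one that does,
and put $F=E^\sigma$ and $e=[F:\Q]=d/q$.

\paragraph{Finding $\eta$.}
Consider
\[
h(X)=\prod_{i=0}^{q-1}\bigl(X-\sigma^i(\theta)\bigr)\in F[X].
\]
The coefficients of $h$ generate a subfield $F'\subseteq F$. Since
$h(\theta)=0$, we have $[E:F']\leq q=[E:F]$, and so $F'=F$. The $e$
embeddings $\tau\colon F\to\C$ therefore send $h$ to $e$ distinct
monic polynomials $h^\tau$ of degree $q$. Any two of these agree at no
more than $q-1$ points, and $\binom{e}{2}(q-1)<d^2$. Hence for some
$t\in\{0,1,\ldots,d^2-1\}$ the $e$ numbers $\tau(h(t))=h^\tau(t)$ are
distinct, that is, $h(t)$ has degree $e$.

For each $t$ in this range, compute $h(t)$ by multiplying its $q$
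factors as polynomials in $\theta$ and reducing modulo $\mu_\theta$,
and then compute its minimal polynomial. This takes polynomial time.
Let $\eta=h(t)$ for the first $t$ that gives degree $e$. Then $\eta$
is an algebraic integer and $\Q(\eta)=F$.

\paragraph{The size bound.}
Every embedding of $F$ in $\C$ extends to $E$. So each conjugate of
$\eta$ is a product of $q$ numbers $t-\theta_j$, where the $\theta_j$
are conjugates of $\theta$. As
$|t-\theta_j|\leq d^2-1+B(\theta)\leq d^2B(\theta)$, we get
\[
M(\eta)=B(\eta)^e\leq\bigl(d^2B(\theta)\bigr)^{qe}=d^{2d}M(\theta).
\]
This proves Theorem~\ref{thm-step}. \qed

\end{document}
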